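\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\di}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation*}{Notation}

\begin{document}

\title[Thinnest point-trapping lattices of balls]{Thinnest point-trapping lattices of balls via torsion estimates and Gaussian deformations}
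\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice arrangement of unit balls in $\R^n$ is point-trapping if every connected component of the uncovered set is bounded. The problem of finding the least density of such an arrangement goes back to L.~Fejes T\'oth. In high dimensions, the available estimates are the lower bound $1/2$, valid for all convex bodies, and the upper bound $O(n\log n)$ inherited from lattice coverings.

We show that the least density has order exactly $n$. The lower bound $(e^{-3}-o(1))n$ comes from applying Saint-Venant's torsion inequality to the Delaunay interpolation error. For the upper bound, we deform a random lattice by a Gaussian matrix and obtain an arrangement of density $O(n)$ whose uncovered components all have diameter $O(n^{-1/2}\log^2 n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
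Let $L\subset\R^n$ be a lattice of full rank, and place a closed unit ball at each of its points. Writing $\omega_n$ for the volume of the unit ball, the \emph{density} and the \emph{vacant set} of this arrangement are
\[ \theta(L):=\frac{\omega_n}{\det L},\qquad V(L):=\{x\in\R^n\mid \dist(x,L)>1\}. \]
We call the connected components of $V(L)$ \emph{holes}. The lattice is \emph{point-trapping} if every hole is bounded, so that a point moving continuously among the balls cannot escape to infinity.

Every covering is point-trapping, but the converse fails. For instance, balls centered at $\Z^n$ cover the walls of the unit cubes once their radius reaches $\frac12\sqrt{n-1}$, and cover all of space only at radius $\frac12\sqrt n$. We are interested in how small the density of a point-trapping lattice can be as $n\to\infty$.

The restriction to lattices is essential. A general arrangement can trap at arbitrarily small density, by covering just the walls of a coarse cubical grid.

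\subsection{Historical notes and related problems}
Point-trapping lattices were considered by L.~Fejes T\'oth for general convex bodies. His \emph{chessboard conjecture} on their density was proved by B\"or\"oczky, B\'ar\'any, Makai and Pach \cite{BBMP}, and the case of balls in $\R^3$ was treated by Bleicher \cite{Bleicher}. A weaker requirement is that the arrangement meet every line, or every affine subspace of a given dimension; see Makai and Martini \cite{MM}. Both notions are surveyed in \cite[Sec.~3.5]{BMP}.

If the lattice is replaced by a Poisson process, the question becomes that of \emph{void percolation}, or percolation of the vacant set of the Boolean model. Its threshold is the density at which a particle in the random Lorentz gas becomes localized. We refer to \cite{Penrose,CM} for background.

\subsection{Covering and trapping in high dimensions}
The lower bound for general bodies does not depend on the dimension:

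\begin{theorem}[B\"or\"oczky, B\'ar\'any, Makai and Pach \cite{BBMP}]
For $n\ge2$, every point-trapping lattice of translates of a convex body in $\R^n$ has density at least $1/2$.
\end{theorem}

We are not aware of a better lower bound for balls in high dimensions. Under the stronger hypothesis of covering, much more is known:

\begin{theorem}[Coxeter, Few and Rogers \cite{CFR}]
Every covering of $\R^n$ by unit balls has density at least $(e^{-3/2}+o(1))n$.
\end{theorem}

The upper bounds that we know of all come from lattice coverings. Following the work of Rogers \cite{Rogers59}, Li and Liu \cite{LL} obtained lattice coverings of density $n\log n\,(\log\log n)^{O(1)}$, and the preprint \cite{OAI} gives $O(n\log n)$.

The result closest to ours is that of Charbonneau and Michelen \cite{CM}, who showed that the void percolation threshold for Poisson centers is linear in $n$ rather than of order $n\log n$. This does not settle either direction for lattices. A lower bound must hold for every lattice, however structured. For an upper bound one may try a random lattice, but the Poisson approximations of Rogers, Schmidt and Klartag \cite{Rogers58,Schmidt,KlartagP} concern sets of volume at most $cn$ and have errors of size $e^{-cn}$. A union bound over all positions of a hole requires probabilities as small as $e^{-Cn\log n}$.

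\subsection{Definitions and main results}

\begin{defin}
The \emph{trapping density} of the $n$-dimensional ball is
\[ T_n:=\inf\{\theta(L)\mid L\subset\R^n\text{ is a point-trapping lattice}\}. \]
\end{defin}

Our first result shows that, below a constant multiple of the Coxeter--Few--Rogers density, a lattice leaves an unbounded hole.

\begin{theorem}\label{thm:lower}
Let $n\ge5$. Every point-trapping lattice $L\subset\R^n$ satisfies
\[ \theta(L)\ge (n+4)\left(\frac{n-4}{n+2}\right)^{n/2}=(e^{-3}+o(1))\,n. \]
\end{theorem}

Conversely, linear density is enough to make all holes small.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all sufficiently large $n$, there exists a lattice in $\R^n$ of density at most $Cn$ all of whose holes have diameter at most $Cn^{-1/2}\log^2n$.
\end{theorem}

\begin{corol}
There are absolute constants $c,C>0$ such that $cn\le T_n\le Cn$ for all $n\ge2$.
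\end{corol}

This determines the order of $T_n$. We do not determine whether $T_n/n$ converges, and we make no attempt to optimize $C$.

Like the argument of \cite{CFR}, the proof of Theorem \ref{thm:lower} uses the Delaunay tiling. Trapping confines the set where the Delaunay interpolation error exceeds $1$ to components of small volume, on which the error is controlled by the torsional rigidity.

For Theorem \ref{thm:upper}, we start from a lattice that is evenly distributed in slightly enlarged balls, as provided by Ordentlich, Regev and Weiss \cite{ORW}, and perturb the Euclidean form by a Gaussian matrix. Random deformations of this kind were used for packings by Klartag \cite{KlartagE}. The main point is that, near \emph{every} location, almost all lattice points fall into two classes within which the perturbations are nearly independent. We combine this with two known devices: dyadic trees from percolation theory \cite{Sznitman,Rath}, and random rounding as a substitute for a fine net \cite{KL}.

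\subsection{Organization}
Section \ref{sect:prel} collects the results that we quote. Theorem \ref{thm:lower} is proved in Section \ref{sect:lower} and Theorem \ref{thm:upper} in Section \ref{sect:upper}. The initial lattice needed for the latter is constructed in Section \ref{sect:random}. Appendix \ref{app:gauss} contains a comparison lemma for weakly correlated Gaussian variables.

\section{Preliminaries}\label{sect:prel}

The letters $c,C$ denote positive absolute constants that may change from line to line; numbered constants stay fixed. We write $\|\cdot\|$ for the operator norm and $P_W$ for the orthogonal projection onto $W$. Sums over $p\ne p'$ run over ordered pairs.

\subsection{Delaunay interpolation and torsion}

\begin{defin}
Given a lattice $L$, let $\Phi$ be the largest convex function on $\R^n$ with $\Phi(p)\le|p|^2$ for all $p\in L$. The \emph{Delaunay interpolation error} is $g(x):=\Phi(x)-|x|^2$.
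\end{defin}

We recall the standard properties of this function; see e.g.\ \cite{Rajan,PW}. The function $\Phi$ is affine on each Delaunay cell of $L$ and equals $|p|^2$ at each $p\in L$. The function $g$ is nonnegative, Lipschitz and $L$-periodic. If $x=\sum_i\lambda_ip_i$ is a convex combination of vertices of one Delaunay cell, then
\begin{equation}\label{eq:bary}
g(x)=\sum_i\lambda_i|x-p_i|^2.
\end{equation}

\begin{theorem}[Saint-Venant's inequality; see \cite{Talenti}]\label{thm:sv}
Let $D\subset\R^n$ be bounded and open, with volume $|D|$. For every $w\in H^1_0(D)$,
\[ \left(\int_D w\right)^2\le\frac{|D|}{n(n+2)}\left(\frac{|D|}{\omega_n}\right)^{2/n}\int_D|\nabla w|^2. \]
\end{theorem}

\subsection{Random lattices and random directions}
By a \emph{random lattice} we mean a lattice of determinant $\omega_n$ drawn from the $\mathrm{SL}_n(\R)$-invariant probability measure.

\begin{theorem}[Siegel \cite{Siegel}, Rogers \cite{Rogers55}]\label{thm:siegel}
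Let $L$ be a random lattice, $1\le\ell<n$, and let $f\ge0$ be a Borel function on $(\R^n)^\ell$. The expected sum of $f$ over all linearly independent $\ell$-tuples in $L$ equals $\omega_n^{-\ell}\int f$.
\end{theorem}

Unfolding the variable $p_1-x$ and applying this to the differences $p_i-p_1$ gives, for $\ell\le n$,
\begin{equation}\label{eq:mean}
\E\,\frac1{\omega_n}\int_{\R^n/L}\ \sum_{\substack{p_1,\dots,p_\ell\in L\\ \text{affinely independent}}} f(p_1-x,\dots,p_\ell-x)\di x=\omega_n^{-\ell}\int f.
\end{equation}

We also need the following special case of \cite[Thm.~1.3]{ORW}.

\begin{theorem}[Ordentlich, Regev and Weiss]\label{thm:orw}
There is an absolute constant $C$ such that, for $n>25$, a random lattice has the following property with probability at least $3/4$. Every ball, of any center and any radius $r$ with $r^n\ge Cn^3$, contains between $\frac34r^n$ and $\frac54r^n$ lattice points.
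\end{theorem}

Finally, let $u$ be uniform on the unit sphere. For $f$ $1$-Lipschitz, $s\in\R$ and $\nu$ a unit vector, we have the standard estimates (see e.g.\ \cite{Vershynin})
\begin{equation}\label{eq:sphere}
\E e^{s(f(u)-\E f(u))}\le e^{Cs^2/n},\qquad \E e^{n\ip u\nu^2/4}\le\sqrt2.
\end{equation}
The second holds because the even moments of $\sqrt n\ip u\nu$ are at most those of a standard Gaussian.

\section{Proof of main results}

\subsection{Proof of the lower bound}\label{sect:lower}
Write $\theta=\theta(L)$, and let $\bar g$ be the mean of $g$ over $\R^n/L$. We estimate $\bar g$ from both sides. The first estimate holds for every lattice.

\begin{lemma}\label{lem:glower}
We have $\displaystyle \bar g\ge\frac{n-2}{n+2}\left(\frac{n+4}{\theta}\right)^{2/n}$.
\end{lemma}
\begin{proof}
Take one Delaunay cell from each translation class and triangulate it using its vertices. The resulting simplices form a fundamental domain. Let $x$ lie in one of them, with vertices $p_i$ and barycentric coordinates $\lambda_i(x)$. By \eqref{eq:bary}, for any $r>0$,
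\[ r^2-g(x)=\sum_{i=0}^n\lambda_i(x)\left(r^2-|x-p_i|^2\right)\le\Big(\sum_{i=0}^n\lambda_i(x)^2\Big)^{1/2}\Big(\sum_{p\in L}(r^2-|x-p|^2)_+^2\Big)^{1/2}. \]
The mean of $\sum_i\lambda_i^2$ over any simplex is $2/(n+2)$, while the mean of the last sum over the fundamental domain is
\[ \frac1{\det L}\int_{|y|\le r}(r^2-|y|^2)^2\di y=\frac{8\theta r^{n+4}}{(n+2)(n+4)}. \]
Choose $r$ with $\theta r^n=n+4$. Averaging and applying the Cauchy--Schwarz inequality gives $r^2-\bar g\le4r^2/(n+2)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:gupper}
If $L$ is point-trapping, then $\displaystyle\bar g\le1+\frac{2}{n+2}\,\theta^{-2/n}$.
\end{lemma}
\begin{proof}
Let $D$ be a component of the open set $\{g>1\}$. We first show that $D$ is bounded. If $2z$ is a subgradient of $\Phi$ at $x$, then $|p|^2\ge\Phi(x)+2\ip z{p-x}$ for all $p\in L$. Equivalently,
\begin{equation}\label{eq:subgrad}
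\dist(z,L)^2\ge g(x)+|x-z|^2.
\end{equation}
For $x\in D$, the nonempty compact convex set $\frac12\partial\Phi(x)$ therefore lies in a single hole $U(x)$. Holes are open and the subdifferential is upper semicontinuous, so $U(x)$ is locally constant, hence constant on $D$. By \eqref{eq:subgrad}, the distance from any point of $D$ to this hole is at most the covering radius of $L$. Since the hole is bounded, so is $D$.

For $p\in L\setminus\{0\}$, the component $D+p$ cannot equal the bounded set $D$, so the two are disjoint. Thus representatives of the translation classes of components inject disjointly into $\R^n/L$, and their total volume is at most $\det L$. In particular, $|D|/\omega_n\le1/\theta$.

Let $w:=g-1$ on $D$ and $w:=0$ elsewhere. This is a nonnegative Lipschitz function in $H_0^1(D)$. Convexity of $\Phi$ gives $-\Delta g\le2n$ in the sense of distributions, and testing against $w$ yields $\int|\nabla w|^2\le2n\int w$. By Theorem \ref{thm:sv},
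\[ \int_D(g-1)\le\frac{2}{n+2}\,\theta^{-2/n}|D|. \]
Summing over the representatives and dividing by $\det L$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Lemmas \ref{lem:glower} and \ref{lem:gupper} give
\[ \theta^{2/n}\ge\frac{(n-2)(n+4)^{2/n}-2}{n+2}\ge(n+4)^{2/n}\,\frac{n-4}{n+2}.\qedhere \]
\end{proof}

\subsection{Proof of the upper bound}\label{sect:upper}
From now on $n$ is assumed to be sufficiently large.

\begin{notation*}
We set
\[ \tau:=n^{1/100},\qquad J:=\lceil\log^2n\rceil,\qquad\kappa:=\lfloor n^{9/10}\rfloor. \]
The \emph{level} of a vector $y$ is $\beta(y):=\frac n2(|y|^2-1)$. Given a lattice $L$ and a point $x$, we consider the shell
\[ X(x):=\{p\in L\mid0\le\beta(p-x)\le\tau\}. \]
When $x$ is understood, we write $y_p:=p-x$ for $p\in L$. For $p,p'\in X(x)$ we put $u_p:=y_p/|y_p|$ and $R_{pp'}:=\ip{u_p}{u_{p'}}^2-1/n$.
\end{notation*}

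The ball $\{\beta\le b\}$ has volume $(1+o(1))\omega_ne^b$, uniformly for $|b|\le2\tau$.

\begin{defin}\label{def:regular}
A lattice $L$ of determinant $\omega_n$ is \emph{regular} if the following hold for every $x\in\R^n$.
\begin{itemize}
\item[(R1)] For all $b\in[J,2\tau]$, we have $\frac12e^b\le\#\{p\in L\mid\beta(p-x)\le b\}\le2e^b$.
\item[(R2)] There is a partition $X(x)=X_0\sqcup X_1\sqcup X_2$ with $\#X_0\le e^{2J}$, such that every subset $T$ of $X_1$ or of $X_2$ satisfies
\[ \Big|\sum_{p\ne p'\in T}R_{pp'}\Big|\le\sqrt n\left(1+\frac{\#T(\#T-1)}{\kappa(\kappa-1)}\right). \]
\end{itemize}
\end{defin}

\begin{prop}\label{prop:regular}
Regular lattices exist in all sufficiently large dimensions.
\end{prop}

We defer the proof to Section \ref{sect:random}. Since caps are contained in smaller balls, (R1) also controls the number of lattice points in a cap.

\begin{lemma}\label{lem:cap}
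Suppose that \textup{(R1)} holds for every center. For any $x$, any unit vector $\nu$, $s\ge0$ and $b\le2\tau$,
\[ \#\left\{p\in L\mid\beta(p-x)\le b,\ \ip{p-x}\nu\ge s/\sqrt n\right\}\le2e^{b-s^2/2}+2e^J. \]
\end{lemma}
\begin{proof}
Each such $p$ satisfies $\beta(p-x-s\nu/\sqrt n)\le b-s^2/2$. Apply (R1) at the level $\max\{b-s^2/2,J\}$.
\end{proof}

\subsubsection*{The deformation}
Fix a regular lattice $L$, and two constants $t\ge0$ and $A\ge1$ to be chosen later. How large $n$ must be may depend on $t$ and $A$, but the constants $c,C,c_i,C_i$ below do not.

Let $G$ be a standard Gaussian vector in the space of traceless symmetric $n\times n$ matrices, with the Hilbert--Schmidt inner product. Put
\[ Q:=I+\frac{2\sqrt\tau}{n}G,\qquad b_*:=\log(An)-\frac\tau2,\qquad r^2:=1+\frac{2b_*}n. \]
With probability $1-o(1)$, we have $\|G\|\le C\sqrt n$ and $\big|\|G\|_{\rm HS}^2-n^2/2\big|\le n^{3/2}$. As $G$ is traceless, expanding the logarithm then gives
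\begin{equation}\label{eq:Q}
\|Q-I\|\le C\sqrt{\tau/n},\qquad\log\det Q=-\tau+o(1).
\end{equation}
Our lattice will be $L':=r^{-1}Q^{1/2}L$. On the event \eqref{eq:Q}, its density is
\begin{equation}\label{eq:density}
\theta(L')=r^n(\det Q)^{-1/2}=(1+o(1))An.
\end{equation}
Its vacant set is the image, under the map $r^{-1}Q^{1/2}$ of norm $1+o(1)$, of
\[ V_Q:=\{x\in\R^n\mid\ip{Q(p-x)}{p-x}>r^2\text{ for all }p\in L\}. \]
It thus suffices to bound the diameters of the components of $V_Q$.

\subsubsection*{Skeletons}
Let $m:=\lceil\log_2\log n\rceil$ and $k:=2^m$, so that $\log n\le k\le2\log n$. Define the scales $\rho_i:=4^{i+2}/\sqrt n$. We organize the indices $0,\dots,k-1$ into dyadic blocks $\{a2^i,\dots,(a+1)2^i-1\}$.

For $j\ge1$, let $2^{i(j)-1}$ be the largest power of $2$ dividing $j$, and put $j^-:=j-2^{i(j)-1}$. Thus $j^-$ and $j$ are the first indices of the two halves of a block of length $2^{i(j)}$. For $j\ne l$, let $2^{d(j,l)}$ be the length of the smallest block containing both indices. For $1\le i\le m$, there are $k/2^i$ indices $j$ with $i(j)=i$, and for each $j$ there are $2^{i-1}$ indices $l$ with $d(j,l)=i$.

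\begin{defin}
A \emph{skeleton} is a tuple $q=(q_0,\dots,q_{k-1})$ of points of $n^{-1}\Z^n$ such that
\[ |q_0|\le\frac2{\sqrt n},\qquad|q_j-q_{j^-}|\le2\rho_{i(j)}\quad(j\ge1),\qquad|q_j-q_l|\ge\frac{\rho_{d(j,l)}}4\quad(j\ne l). \]
A \emph{marked skeleton} is a triple $(x,q,h)$, where $x$ belongs to a fixed set of representatives of $(n^{-2}L)/L$, $q$ is a skeleton, and $h_j\in q_j+\{0,1/n\}^n$ for each $j$.
\end{defin}

Since $4^m=k^2$, all points $q_j$ and $h_j$ have norm at most $Cn^{-1/2}\log^2n$.

\begin{lemma}\label{lem:count}
There are at most $e^{C_0nk}$ marked skeletons.
\end{lemma}
\begin{proof}
By volume comparison and the bound $\omega_n\le(C/\sqrt n)^n$, a ball of radius $s/\sqrt n$ with $s\ge1$ contains at most $(Cs)^n$ points of $n^{-1}\Z^n$. Choosing $q_0,q_1,\dots$ in order, we see that the number of skeletons is at most
\[ C^n\prod_{i=1}^m(C4^i)^{nk/2^i}\le e^{Cnk}. \]
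There are $2^{nk}$ choices of $h$, and $n^{2n}\le e^{2nk}$ choices of $x$.
\end{proof}

\subsubsection*{Smoothed counts}
Fix a partition as in (R2) for each representative $x$. Let $(x,q,h)$ be a marked skeleton. For $p\in L$, let $j(p)$ be the least index minimizing $|y_p-q_j|$; this does not depend on $h$. For $p\in X(x)$, set
\[ \gamma_p:=\ip{Gu_p}{u_p},\qquad\xi_p:=\sqrt\tau\,|y_p|^2\gamma_p. \]
As $\gamma_p$ is the inner product of $G$ with $u_p\otimes u_p-I/n$, we have $\E\gamma_p\gamma_{p'}=R_{pp'}$.

Let $\sigma(s):=1/(1+e^{-s})$, and define
\begin{align*}
w_t(b,\xi)&:=\min\{1,e^{b-\tau/4}\}\;\sigma\big(-2(b+\xi-b_*+t)\big),\\
H_t=H_t(x,q,h)&:=\sum_{p\in X_1\cup X_2}w_t\big(\beta(y_p-h_{j(p)}),\xi_p\big).
\end{align*}
We use the same notation with $0$ in place of $t$. Roughly speaking, $H_t$ counts the deformed balls that cover a point of the skeleton to depth $t/n$. The next two lemmas show that $H_t/H_0$ is expected to be at least of order $e^{-t}$, whereas a large hole forces it to be $O(e^{-2t})$.

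\begin{lemma}\label{lem:means}
For every marked skeleton,
\[ \E H_0\le C_1Ank,\qquad\E H_t\ge c_1e^{-t}Ank. \]
\end{lemma}
\begin{proof}
The variance of $\xi_p$ is $v=\tau|y_p|^4(1-1/n)=\tau+o(1)$, uniformly in $p\in X(x)$. Its density $\varphi_v$ satisfies $\varphi_v(s-v)=e^{s-v/2}\varphi_v(s)$. Substituting $z=b+\xi_p-b_*+t$ and using $e^z\sigma(-2z)=1/(2\cosh z)$, we obtain
\[ \E\,\sigma\big(-2(b+\xi_p-b_*+t)\big)=e^{b_*+v/2-b-t}\int_\R\frac{\varphi_v(z-t-b+b_*+v)}{2\cosh z}\di z. \]
Here $e^{b_*+v/2}=(1+o(1))An$. Put $b_0:=b_*+\tau=\tau/2+\log(An)$. We have $\varphi_v(s)\le C\tau^{-1/2}e^{-|s|/\sqrt\tau}$ for all $s$, and $\varphi_v(s)\ge c\tau^{-1/2}$ for $|s|\le2\sqrt\tau$. Therefore
\begin{align}
\E w_0(b,\xi_p)&\le CAn\,\tau^{-1/2}e^{-b}e^{-|b-b_0|/\sqrt\tau}&&\text{for all }b,\label{eq:wup}\\
\E w_t(b,\xi_p)&\ge cAn\,\tau^{-1/2}e^{-b-t}&&\text{if }|b-b_0|\le\sqrt\tau.\label{eq:wlow}
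\end{align}

Fix $j$ and write $b_p:=\beta(y_p-h_j)$. We estimate the contribution of the points with $j(p)=j$, beginning with the upper bound. At most $2e^J$ points have $b_p\le J$, and together they contribute at most $2e^{2J-\tau/4}\le1$. For an integer $i>J$, at most $2e^i$ points of $X(x)$ have $i-1<b_p\le i$. This is (R1) if $i\le2\tau$, and follows from $\#X(x)\le2e^\tau$ otherwise. Summing \eqref{eq:wup} over $i$ gives a contribution of at most $CAn$.

For the lower bound, suppose $[b-2,b]\subseteq[b_0-\sqrt\tau,b_0+\sqrt\tau]$, so that $\tau/3\le b\le2\tau/3$. By (R1), at least $(\frac12-2e^{-2})e^b\ge e^b/5$ lattice points have $b-2<b_p\le b$. We discard three types of points among them.
\begin{itemize}
\item Those with $p\in X_0$ or $\beta(y_p)<0$. There are at most $e^{2J}+2e^J$.
\item Those with $\beta(y_p)>\tau$. Since
\[ \beta(y_p)=b_p+n\ip{y_p-h_j}{h_j}+\tfrac n2|h_j|^2, \]
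they satisfy $n\ip{y_p-h_j}{h_j}\ge\tau/4$. Lemma \ref{lem:cap}, with $s\ge c\tau/\log^2n$, shows that there are at most $2+2e^J$.
\item Those with $j(p)=l\ne j$. If $\nu$ is the unit vector in the direction of $q_l-q_j$, then $\ip{y_p-q_j}\nu\ge\rho_{d(j,l)}/8$, and hence $\ip{y_p-h_j}\nu\ge4^{d(j,l)}/\sqrt n$. By Lemma \ref{lem:cap}, their number over all $l$ is at most
\[ \sum_{i\ge1}2^ie^{b-16^i/2}+2ke^J\le\frac{e^b}{100}+2ke^J. \]
\end{itemize}
At least $e^b/10$ points remain, and they lie in $X_1\cup X_2$ and have $j(p)=j$. We can choose at least $\sqrt\tau/2$ disjoint intervals $(b-2,b]$ as above, so \eqref{eq:wlow} gives a contribution of at least $ce^{-t}An$. Summing over $j$ proves both estimates.
\end{proof}

\begin{lemma}\label{lem:witness}
Suppose that \eqref{eq:Q} holds and that $V_Q$ has a component of diameter greater than $3\rho_m$. Then some marked skeleton satisfies $H_t\le C_2e^{-2t}H_0$.
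\end{lemma}
\begin{proof}
Let $U$ be such a component. By (R1), the covering radius of $L$ is at most $2$. After translating $U$ by a lattice vector, we can thus find a representative $x$ within distance $2n^{-2}$ of a point of $U$. The connected set $U':=Q(U-x)$ has diameter greater than $2\rho_m$ and contains a point $a_0$ with $|a_0|\le3n^{-2}$.

By the intermediate value theorem, we can successively choose $a_j\in U'$ with $|a_j-a_{j^-}|=\rho_{i(j)}$ for $1\le j<k$. All points indexed by a block of length $2^{i-1}$ lie within $\rho_1+\dots+\rho_{i-1}\le\rho_i/3$ of the first one. Hence $|a_j-a_l|\ge\rho_{d(j,l)}/3$ for $j\ne l$. Take $q_j\in n^{-1}\Z^n$ with $a_j\in q_j+[0,1/n)^n$. Replacing the $a_j$ by the $q_j$ changes mutual distances by at most $n^{-1/2}$, so $q$ is a skeleton.

For $p\in X(x)$, the point $x':=x+Q^{-1}a_j$ of $U$ satisfies
\[ b_*<\tfrac n2\big(\ip{Q(p-x')}{p-x'}-1\big)=\beta(y_p-a_j)+\xi_p+\tfrac n2\ip{(Q^{-1}-I)a_j}{a_j}. \]
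The last term is $o(1)$, by \eqref{eq:Q} and $n|a_j|^2\le C\log^4n$. Thus $s:=\beta(y_p-a_j)+\xi_p-b_*\ge-1$. For such $s$ we have $\sigma(-2s-2t)\le e^{-2s-2t}\le9e^{-2t}\sigma(-2s)$, that is,
\begin{equation}\label{eq:vacant}
w_t(\beta(y_p-a_j),\xi_p)\le9e^{-2t}\,w_0(\beta(y_p-a_j),\xi_p).
\end{equation}

Keeping $G$ fixed, choose $h_j\in q_j+\{0,1/n\}^n$ at random, with independent coordinates and mean $a_j$. Write $\E_h$ for the expectation over this choice. The change of level is
\[ \Delta:=\beta(y_p-h_j)-\beta(y_p-a_j)=-n\ip{y_p-a_j}{h_j-a_j}+\tfrac n2|h_j-a_j|^2. \]
The last term lies in $[0,\frac12]$. Moreover $|y_p-a_j|\le2$, and the coordinates of $n(h_j-a_j)$ are centered and range over intervals of length $1$. Hoeffding's lemma gives $\E_he^{3|\Delta|}\le C$, and then $\E_he^{-3|\Delta|}\ge1/C$ by Jensen's inequality. Both $\log w_t$ and $\log w_0$ are $3$-Lipschitz in their first argument, so \eqref{eq:vacant} implies
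\[ \E_hw_t(\beta(y_p-h_j),\xi_p)\le C_2e^{-2t}\,\E_hw_0(\beta(y_p-h_j),\xi_p). \]
Take $j=j(p)$ and sum over $p\in X_1\cup X_2$. We obtain $\E_h[H_t-C_2e^{-2t}H_0]\le0$, so some choice of $h$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
First choose $t$ such that $8C_1C_2e^{-2t}<c_1e^{-t}/8$. Then choose $A\ge1$ such that
\[ A\min\{2C_1,\,c_1e^{-t}/8\}\ge C_0+1. \]
Both are absolute constants. Put $M_+:=4C_1Ank$ and $M_-:=c_1e^{-t}Ank/8$.

Fix a marked skeleton, and split $H_0$ and $H_t$ into their sums over $X_1$ and over $X_2$. By (R2) and the inequality $\sigma'\le\sigma$, Lemma \ref{lem:gauss} applies to each of these four sums, viewed as functions of the $\gamma_p$, with
\[ \Lambda=\sqrt n,\qquad\eta=\frac1{\kappa(\kappa-1)},\qquad\lambda=3\sqrt\tau. \]
Since $M_\pm=O(n\log n)$, the quantity $K$ in that lemma is $O(n^{0.71}\log^2n)=o(n)$ for either threshold.

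By Lemma \ref{lem:means}, both parts of $H_0$ have mean at most $M_+/4$, and at least one part of $H_t$ has mean at least $4M_-$. Hence
\[ \P(H_0\ge2M_+)+\P(H_t\le M_-)\le e^{o(n)}\left(e^{-M_+/2}+e^{-M_-}\right)\le e^{o(n)-(C_0+1)nk}. \]
By Lemma \ref{lem:count} and a union bound, there is a matrix $G$ for which \eqref{eq:Q} holds and every marked skeleton satisfies $H_0<2M_+$ and $H_t>M_-$. By the choice of $t$, every marked skeleton then satisfies
\[ C_2e^{-2t}H_0<2C_2e^{-2t}M_+<M_-<H_t. \]
Lemma \ref{lem:witness} shows that all components of $V_Q$ have diameter at most $3\rho_m\le Cn^{-1/2}\log^2n$. Together with \eqref{eq:density}, this proves the theorem for $L'$.
\end{proof}

\section{Estimates on random lattices}\label{sect:random}

It remains to prove Proposition \ref{prop:regular}. The mean value formula \eqref{eq:mean} only sees affinely independent tuples, and dependent tuples cannot be ignored. For example, if $2x\in L$, then $X(x)$ is symmetric about $x$ and contains many parallelograms. We first estimate independent tuples, and then show that nearly antipodal pairs are essentially the only source of dependence.

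\subsection{Affinely independent tuples}

\begin{notation*}
Set $N:=\lfloor n^{19/20}\rfloor$ and $\delta:=1/100$. For a vector $y$ and an affine subspace $F=z+W$, where $W$ is linear and $z\perp W$, put
\[ \alpha(y,F):=\max\{|P_Wy|,\,|\ip yz|\}. \]
In a sequence $y_1,\dots,y_\ell$, an index $j\ge2$ is called \emph{exceptional} if $\alpha(y_j,\aff\{y_1,\dots,y_{j-1}\})>\delta$.
\end{notation*}

\begin{lemma}\label{lem:indep}
With probability $1-o(1)$, a random lattice has the following properties for all $x\in\R^n$ and all affinely independent $p_1,\dots,p_\ell\in X(x)$.
\begin{itemize}
\item[(a)] If $\ell\le\kappa$, then $\big|\sum_{i\ne j}R_{p_ip_j}\big|\le\sqrt n$.
\item[(b)] If $\ell\le N$, then the sequence $p_1-x,\dots,p_\ell-x$ has fewer than $J$ exceptional indices.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B'$ be the centered ball of radius $\sqrt{1+2\tau/n}+n^{-3}$. Its radius is at most $2$ and its volume is at most $2\omega_ne^\tau$. Call a tuple in $B'$ \emph{bad} if it violates (a) with $\sqrt n/2$ in place of $\sqrt n$, or (b) with $\delta/2$ in place of $\delta$.

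Moving $x$ by at most $n^{-3}$ changes the sum in (a) by $O(1/n)$ and each value of $\alpha$ by $O(n^{-3})$. Thus, if $p_1,\dots,p_\ell$ violate (a) or (b) at $x$, then $(p_i-x')_i$ is bad for all $x'$ in a ball of volume $\omega_nn^{-3n}$. By \eqref{eq:mean} and Markov's inequality, the probability that a violation occurs is at most
\begin{equation}\label{eq:markov}
n^{3n}\sum_{\ell\le N}(2e^\tau)^\ell\,\pi_\ell\le n^{4n}\max_{\ell\le N}\pi_\ell,
\end{equation}
where $\pi_\ell$ is the probability that $\ell$ independent uniform points $y_1,\dots,y_\ell$ of $B'$ form a bad tuple. It suffices to show that $\pi_\ell\le e^{-cnJ}$.

For (b), condition on $y_1,\dots,y_{j-1}$. Their affine hull $z+W$ has $|z|\le2$ and $\dim W\le N=o(n)$. By \eqref{eq:sphere}, the conditional probability that $\alpha(y_j,z+W)>\delta/2$ is at most $e^{-cn}$. The probability that this happens for at least $J$ indices is at most $2^Ne^{-cnJ}$.

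For (a), let $\ell\le\kappa$, $u_j:=y_j/|y_j|$ and $S_j:=\sum_{i\le j}u_i\otimes u_i$. The sum in question equals $2\sum_jZ_j$, where
\[ Z_j:=\ip{S_{j-1}u_j}{u_j}-\frac{j-1}n \]
are martingale differences. There is a $\frac14$-net of the sphere with at most $9^n$ points, and $\|S_\ell\|$ is at most twice the maximum of $\ip{S_\ell\nu}\nu$ over this net. The second estimate in \eqref{eq:sphere} therefore gives
\[ \P(\|S_\ell\|>J)\le9^n2^{\kappa/2}e^{-nJ/8}. \]
Replace $Z_j$ by zero whenever $\|S_{j-1}\|>J$. This changes nothing on the event $\|S_\ell\|\le J$. The modified $Z_j$ is a centered $2J$-Lipschitz function of $u_j$, so its conditional moment generating function is at most $e^{Cs^2J^2/n}$. The modified sum thus exceeds $\sqrt n/4$ in absolute value with probability at most
\[ 2\exp\left(-\frac{cn^2}{\kappa J^2}\right)\le e^{-nJ}. \]
Hence $\pi_\ell\le e^{-cnJ}$, and \eqref{eq:markov} tends to zero.
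\end{proof}

\subsection{Removing affine dependences}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
By Theorem \ref{thm:orw}, a random lattice satisfies (R1) for all $x$ with probability at least $3/4$. By Theorem \ref{thm:siegel}, it contains a nonzero vector of norm less than $1/2$ with probability at most $2^{-n}$. We can therefore fix a lattice $L$ that satisfies (R1) and the conclusions of Lemma \ref{lem:indep}, and whose points are at mutual distance at least $1/2$. We verify (R2) at an arbitrary $x$, identifying each $p\in X(x)$ with the vector $p-x$.

\smallskip
\emph{The set $X_0$.} Start with a sequence $\Sigma$ consisting of one point of $X(x)$. Whenever possible, append to it at most $\kappa$ points of $X(x)$ in such a way that it remains affinely independent and its last index is exceptional. Since $1+J\kappa\le N$, Lemma \ref{lem:indep}(b) forces this procedure to stop after fewer than $J$ steps. With $\Sigma$ the final sequence, set $X_0:=X(x)\cap\aff\Sigma$.

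The linear span of $\Sigma$ has dimension at most $N$. Every $y\in X_0$ has $|y|\ge1$, so one of its coordinates in an orthonormal basis of this span has absolute value at least $N^{-1/2}$. Thus $X_0$ is covered by $2N$ caps as in Lemma \ref{lem:cap}, with $b=\tau$ and $s^2=n/N\ge2\tau$. It follows that
\[ \#X_0\le2N(2+2e^J)\le e^{2J}. \]

\smallskip
\emph{The sets $X_1$ and $X_2$.} Call $y,y'\in X(x)$ \emph{opposite} if $|y+y'|<1/4$. By the separation of $L$, each point has at most one opposite. We can therefore split $X(x)\setminus X_0$ into two sets $X_1$ and $X_2$, neither of which contains an opposite pair.

We claim that $\Sigma$ remains affinely independent when we add to it at most $\kappa$ distinct points from one of these sets. Otherwise, take a minimal set of added points for which this fails. It has at least two elements, because it avoids $\aff\Sigma$; write it as $T\sqcup\{y,y'\}$. Let $F:=\aff(\Sigma\cup T)=z+W$ with $z\perp W$. By minimality, both $(\Sigma,T,y)$ and $(\Sigma,T,y')$ are affinely independent. As the procedure has stopped,
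\[ \alpha(y,F)\le\delta,\qquad\alpha(y',F)\le\delta. \]

Let $\bar y,\bar y'$ be the projections of $y,y'$ onto $W^\perp$. Affine dependence means that $\bar y'-z=a(\bar y-z)$ for some $a\ne0$. Exchanging $y$ and $y'$ if necessary, we may assume $|a|\le1$. Taking the inner product with $\bar y'$ gives
\[ 1-\delta^2\le|\bar y'|^2=a\ip{\bar y}{\bar y'}+(1-a)\ip{y'}z\le|\ip{\bar y}{\bar y'}|+2\delta. \]
Hence $|\ip y{y'}|\ge1-2\delta-2\delta^2$, and
\[ \min\{|y-y'|^2,|y+y'|^2\}\le\frac{4\tau}n+4\delta+4\delta^2<\frac1{16}. \]
So $y$ and $y'$ are either opposite or less than $1/4$ apart. Both are impossible, which proves the claim.

\smallskip
\emph{The correlation bound.} Let $T$ be a subset of $X_1$ or of $X_2$. If $\#T\le\kappa$, then $T$ is affinely independent and Lemma \ref{lem:indep}(a) gives the bound in (R2). If $\#T>\kappa$, averaging the same estimate over all $\kappa$-element subsets of $T$ gives
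\[ \frac{\kappa(\kappa-1)}{\#T(\#T-1)}\,\Big|\sum_{p\ne p'\in T}R_{pp'}\Big|\le\sqrt n. \]
Thus (R2) holds, and $L$ is regular.
\end{proof}

\appendix

\section{A Gaussian comparison lemma}\label{app:gauss}

The following lemma gives Chernoff-type bounds when the off-diagonal covariances nearly cancel on every subset. Its proof uses the classical Gaussian interpolation method going back to Slepian; see \cite[Sec.~7.2]{Vershynin}.

\begin{lemma}\label{lem:gauss}
Let $(\gamma_p)_{p\in I}$ be a finite centered Gaussian family with covariance $R$. Suppose that, for some $\Lambda,\eta\ge0$ and all $T\subseteq I$,
\[ \Big|\sum_{p\ne p'\in T}R_{pp'}\Big|\le\Lambda\big(1+\eta\,\#T(\#T-1)\big). \]
Let $\lambda>0$, and let $\psi_p\colon\R\to[0,1]$ be smooth functions with bounded second derivatives and $0\le-\psi_p'\le\lambda\psi_p$. Put $H:=\sum_p\psi_p(\gamma_p)$. For $M\ge1$ and $K:=\frac12\lambda^2\Lambda(1+4\eta M^2)$,
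\begin{align*}
\P(H\ge M)&\le4e^{K-M/2}&&\text{if }\E H\le M/4,\\
\P(H\le M)&\le4e^{K-M}&&\text{if }\E H\ge4M.
\end{align*}
\end{lemma}
\begin{proof}
Let $a_p\in[0,1]$. Applying the hypothesis to a random set that contains each $p$ independently with probability $a_p$, we obtain
\begin{equation}\label{eq:weighted}
\Big|\sum_{p\ne p'}R_{pp'}a_pa_{p'}\Big|\le\Lambda\Big(1+\eta\Big(\sum_pa_p\Big)^2\Big).
\end{equation}

Let $\gamma^*$ be independent of $\gamma$, with independent coordinates having the same laws as the $\gamma_p$. For $s\in[0,1]$, let $H(s)$ be the value of $H$ at $\sqrt s\,\gamma+\sqrt{1-s}\,\gamma^*$. Fix a sign and put
\[ f(s):=\E\,\sigma\big(\pm(H(s)-M)\big), \]
where again $\sigma(z)=1/(1+e^{-z})$. The covariances of $\gamma$ and $\gamma^*$ agree on the diagonal, so Gaussian integration by parts gives, for $0<s<1$,
\[ f'(s)=\frac12\,\E\Big[\sigma''\big(\pm(H(s)-M)\big)\sum_{p\ne p'}R_{pp'}\psi_p'\psi_{p'}'\Big], \]
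with the derivatives evaluated at the interpolated point. Applying \eqref{eq:weighted} with $a_p=-\psi_p'/\lambda\le\psi_p$, we see that the inner sum is at most $\lambda^2\Lambda(1+\eta H(s)^2)$ in absolute value.

We have $|\sigma''(z)|\le\min\{\sigma(z),e^{-|z|}\}$. Use the first bound when $H(s)\le2M$, and the second when $H(s)>2M$. Since $(1+\eta z^2)e^{-z}$ decreases for $z\ge2$, this yields
\[ f'(s)\le K\big(f(s)+e^{-M}\big),\qquad\text{and hence}\qquad f(1)\le e^K\big(f(0)+e^{-M}\big). \]

For $z\in[0,1]$ we have $e^z\le1+2z$ and $e^{-z}\le1-z/2$. Together with independence and $\sigma(z)\le e^z$, these give $f(0)\le e^{2\E H-M}$ for the plus sign, and $f(0)\le e^{M-\E H/2}$ for the minus sign. Finally, $\P(\pm(H-M)\ge0)\le2f(1)$, and both estimates follow.
\end{proof}

\end{document}
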